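\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\ESH}{\mathcal{ESH}}
\newcommand{\J}{\mathrm{J}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Alternating Steinhaus simplices and\\ parity-regular Steinhaus hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
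\maketitle

\begin{abstract}
A Steinhaus simplex over an abelian group is a simplicial array in which every unit simplex has sum zero. A Steinhaus hypergraph is a uniform hypergraph whose edge weights form such an array, and it is even if its simplicial boundary vanishes. Chappelon proved that the even binary Steinhaus graphs correspond to certain dihedrally symmetric Steinhaus triangles. We extend this theorem to every uniformity $k$ and every abelian group: an even Steinhaus hypergraph is, in a unique way, an explicit combination of translates of block-alternating Steinhaus simplices. This gives bases and an exact formula for the rank. The even hypergraphs account asymptotically for a fraction $D_{k+1}/(k+1)!$ of the total rank, where $D_{k+1}$ is a derangement number. We also determine the parity-regular binary Steinhaus hypergraphs and, over every abelian group, the regular Steinhaus graphs and all the degree sequences of Steinhaus graphs. As an application, Dymacek's conjecture on regular Steinhaus graphs of even degree and order $n$ is proved for the generating sequences having a period $L$ with $L(L+1)<n$.
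\end{abstract}

\noindent\textbf{\textit{MSC2020:}} 05B30, 05A15, 05C50, 05C65, 05E05, 11B50.\\[1ex]
\noindent\textbf{\textit{Keywords:}} Steinhaus triangles, Steinhaus simplices, Steinhaus graphs, even hypergraphs, parity-regular graphs, symmetric polynomials, derangements.

\tableofcontents

\section{Introduction}\label{sec:1}

Let $R$ be an abelian group and let $\varepsilon_1,\ldots,\varepsilon_m$ be the unit vectors of $\N^m$. A {\em Steinhaus simplex of size $N$} over $R$, with $m$ coordinates, is a map $T$ from $\{a\in\N^m \mid a_1+\cdots+a_m=N-1\}$ to $R$ such that
\begin{equation}\tag{LR}\label{LR}
T(a+\varepsilon_1)+\cdots+T(a+\varepsilon_m)=0,
\end{equation}
for all $a\in\N^m$ of sum $N-2$. We use the word {\em binary} when $R=\F=\Z/2\Z$. For $m=3$, the binary Steinhaus simplices are the classical Steinhaus triangles, whose symmetries are studied in \cite{Barbe,BM,Ch22}. Over other cyclic groups, \eqref{LR} is the version of Pascal's rule that is invariant under the dihedral group; see \cite{BvH,Ch25}. Simplices produced by additive rules in higher dimensions are considered in \cite{Ch15}.

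Let $n\ge k\ge2$. A $k$-subset $\{v_1<\cdots<v_k\}$ of $\{1,\ldots,n\}$ is determined by its {\em gap vector}
$$
(v_1-1,\ v_2-v_1-1,\ \ldots,\ v_k-v_{k-1}-1,\ n-v_k),
$$
which is an arbitrary element of $\N^{k+1}$ of sum $n-k$. We call {\em Steinhaus $k$-graph of order $n$} over $R$ a weighting $w$ of the $k$-subsets that, as a function of the gap vector, is a Steinhaus simplex of size $n-k+1$. For $k=2$, the weights $a_{i,j}=w(\{i,j\})$ are subject to
$$
a_{i,j}+a_{i-1,j-1}+a_{i-1,j}=0\qquad(2\le i<j\le n),
$$
so the binary Steinhaus $2$-graphs are the Steinhaus graphs of Molluzzo \cite{Mol}. We say that $w$ is {\em even} if
\begin{equation}\label{eq:even}
\sum_{v\notin U}(-1)^{|\{u\in U\,\mid\, u<v\}|}\,w(U\cup\{v\})=0,
\end{equation}
for all $(k-1)$-subsets $U$. In the binary case, this says that every $(k-1)$-subset lies in an even number of edges. The group of even Steinhaus $k$-graphs of order $n$ is denoted by $\ESH_k(n)$.

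Earlier results on this group concern $k=2$ and $R=\F$. Dymacek \cite{Dym} showed that its dimension is then $\left\lfloor\frac{n-1}{3}\right\rfloor$. He also conjectured that a regular Steinhaus graph of even degree is either edgeless or generated by the first row $110110\cdots110$. Augier and Eliahou \cite{AE} checked this for $n\le117$ by searching among the graphs whose degrees all have the same parity. Chappelon \cite{Ch22} found an isomorphism between the even Steinhaus graphs of order $n$ and the space $\mathcal{DST}_0(2n-1)$ of dihedrally symmetric binary Steinhaus triangles of size $2n-1$ whose sides have even sum, and he deduced explicit bases.

In this paper, both restrictions $k=2$ and $R=\F$ are removed. The part of $\mathcal{DST}_0$ is played by the Steinhaus simplices that are alternating in consecutive blocks of coordinates. We obtain the following results.
\begin{itemize}
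\item
For all $k$, $n$ and $R$, there is an explicit isomorphism from a direct sum of groups of such simplices onto $\ESH_k(n)$ (Theorem~\ref{thm:main}). It provides bases of $\ESH_k(n)$ and of the space of parity-regular binary Steinhaus $k$-graphs.
\item
We have $\ESH_k(n)\cong R^{\,r_k(n)}$, where $r_k(n)$ does not depend on $R$ and
$$
\sum_{n}r_k(n)t^n=\frac{t^{k+1}D_{k+1}(t)}{(1-t^2)(1-t^3)\cdots(1-t^{k+1})}.
$$
Here $D_m(t)$ is the polynomial analogue of the derangement number $D_m$ due to Garsia and Remmel \cite{GR} (Theorem~\ref{thm:rank}). The factor $\frac13$ in Dymacek's formula is thus $D_3/3!$.
\item
Over every group $R$, we determine the degree sequences of undirected Steinhaus graphs and the group of those that are regular (Theorem~\ref{thm:graphs}). Chappelon's isomorphism is the reduction modulo $2$ of one defined over $\Z$ (Corollary~\ref{cor:double}).
\item
Dymacek's conjecture for even degrees holds whenever the first row has a period $L$ with $L(L+1)<n$ (Theorem~\ref{thm:per}). We do not settle the conjecture for arbitrary first rows.
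\end{itemize}

The proof rewrites \eqref{eq:even} by means of the operator that inserts a letter into a word with alternating signs. The link between this operator and derangements is known from the complex of injective words \cite{Far,RW}, and the kernel of the corresponding operator on a tensor algebra is described by Grinberg \cite{Gri}. Here we need its cokernel over $\Z$ on a smaller module, made of the polynomials that vanish when two adjacent variables are equal.

The sections are arranged as follows. Section~\ref{sec:2} translates the definitions into the language of polynomials, and the above cokernel is computed in Section~\ref{sec:3}. Even and parity-regular hypergraphs are described in Section~\ref{sec:4}, and undirected graphs in Section~\ref{sec:5}. Section~\ref{sec:6} deals with periodic first rows.

\section{Preliminary results}\label{sec:2}

\subsection{Simplices as linear forms}

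Let $P_m=\Z[x_1,\ldots,x_m]$ and let $\Lambda_m$ be its subring of symmetric polynomials. The elementary and complete symmetric polynomials are denoted by $e_i$ and $h_i$, and the part of degree $d$ of a graded module $M$ by $[M]_d$. Tensor products are over $\Z$, and $P_i\otimes P_j$ is identified with $P_{i+j}$. We put
$$
V_m=\prod_{i<j}(x_i-x_j),\qquad \Alt(f)=\sum_{\pi\in S_m}\mathrm{sgn}(\pi)\,\pi f,\qquad \J(f)=\frac{\Alt(f)}{V_m}.
$$
The following facts are classical; see \cite{Mac,MacS}.
\begin{enumerate}[(F1)]
\item
The monomials $x^a$ with $a_i\le m-i$ for all $i$ form a $\Lambda_m$-basis of $P_m$. The polynomials symmetric in $x_2,\ldots,x_m$ have the $\Lambda_m$-basis $1,x_1,\ldots,x_1^{m-1}$. If $j_1+\cdots+j_r=m$, then $\Lambda_{j_1}\otimes\cdots\otimes\Lambda_{j_r}$ has a homogeneous $\Lambda_m$-basis.
\item
We have $\J(x^a)=\det(h_{a_i-m+j})_{1\le i,j\le m}$. For $a_1>\cdots>a_m\ge0$, these polynomials form a $\Z$-basis of $\Lambda_m$.
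\item
For $r\ge0$, we have $\sum_{i}x_i^r/\prod_{l\ne i}(x_i-x_l)=h_{r-m+1}$. This is $0$ if $r<m-1$ and $1$ if $r=m-1$.
\end{enumerate}

We identify an array $T$ of size $N$ with the homomorphism $[P_m]_{N-1}\to R$ that sends $x^a$ to $T(a)$. Then \eqref{LR} means that $T$ vanishes on the multiples of $e_1$. As $P_{k+1}/(e_1)\cong P_k$, the Steinhaus $k$-graphs of order $n$ form a group isomorphic to $R^{\binom{n-1}{k-1}}$.

For a homogeneous polynomial $g$, we define $g\cdot T$ by $(g\cdot T)(f)=T(gf)$. If $T$ is a Steinhaus simplex of size $N$, then $g\cdot T$ is one of size $N-\deg g$. For instance, $x_i\cdot T$ is the translate $a\mapsto T(a+\varepsilon_i)$, obtained by deleting a face of $T$.

\subsection{Alternating Steinhaus simplices}

A {\em marked composition} of $m$ is a sequence $c=((j_1,s_1),\ldots,(j_r,s_r))$ of pairs of integers with
$$
j_1+\cdots+j_r=m,\qquad j_i\ge2,\qquad 0\le s_i\le j_i-2.
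$$
Their set is denoted by $\mathcal{C}_m$. Thus $\mathcal{C}_0$ consists of the empty sequence and $\mathcal{C}_1=\emptyset$. With $b_i=j_1+\cdots+j_i$, the {\em blocks} of $c$ are the intervals $\{b_{i-1}+1,\ldots,b_i\}$. We associate with $c$ the polynomial
$$
g_c=\prod_{i=1}^{r-1}\left(x_{b_i}-x_{b_i+1}\right)\ \prod_{i=1}^{r}\ \prod_{l=2}^{s_i+1}x_{b_{i-1}+l},
$$
the integer $\nu_c=\sum_i\binom{j_i}{2}$, the rings $\Lambda_c=\Lambda_{j_1}\otimes\cdots\otimes\Lambda_{j_r}$ and $\overline{\Lambda}_c=\Lambda_c/(x_1+\cdots+x_m)$, and the map $\J_c=\J\otimes\cdots\otimes\J : P_m\to\Lambda_c$.

An array is {\em $c$-alternating} if it changes sign when two coordinates of a same block are exchanged, and vanishes wherever two such coordinates are equal. The group of $c$-alternating Steinhaus simplices of size $N$ is denoted by $\AS_c(N)$. It only depends on the blocks. When there is one block, we write $\AS_m(N)$ and speak of {\em alternating} simplices.

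\begin{rem}
In the binary case, $\AS_3(N)=\mathcal{DST}_0(N)$. Indeed, a dihedrally symmetric triangle satisfies $T(a,a,b)=T(a+1,a,b-1)+T(a,a+1,b-1)=0$ for $b\ge1$. The sum of a side is $T(a,a,0)$ if $N=2a+1$, and is $0$ if $N$ is even.
\end{rem}

\begin{prop}\label{prop:alt}
The map $\lambda\mapsto\lambda\circ\J_c$ is an isomorphism from $\Hom([\overline{\Lambda}_c]_{N-1-\nu_c},R)$ onto $\AS_c(N)$.
\end{prop}

\begin{proof}
A $c$-alternating array is freely determined by its values at the vectors that strictly decrease on each block. By (F2), it is therefore $\lambda\circ\J_c$ for a unique homomorphism $\lambda:[\Lambda_c]_{N-1-\nu_c}\to R$. Since $\J_c$ is surjective and $\J_c(e_1f)=e_1\J_c(f)$, the rule \eqref{LR} holds if and only if $\lambda$ vanishes on the multiples of $e_1$.
\end{proof}

\subsection{Insertion operators}

Let $\Pi_m=\prod_{i=1}^{m-1}(x_i-x_{i+1})$, with $\Pi_0=\Pi_1=1$, and let $H_m=\Pi_mP_m$. This is the set of polynomials that vanish on all the hyperplanes $x_i=x_{i+1}$. For $F\in P_{m-1}$ and $r\ge0$, we put
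$$
F^{[i]}=F(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_m)\quad\text{and}\quad \sigma_rF=\sum_{i=1}^{m}(-1)^{i-1}x_i^rF^{[i]}.
$$
If $F\in H_{m-1}$, then $\sigma_rF\in H_m$: when $x_i=x_{i+1}$, the terms of indices $i$ and $i+1$ cancel and the other terms vanish. Let $I_0=0$ and $I_m=\sum_{r\ge0}\sigma_r(H_{m-1})$ for $m\ge1$.

\begin{prop}\label{prop:even}
Let $m=k+1$. A weighting $w$ belongs to $\ESH_k(n)$ if and only if the homomorphism $\Pi_mf\mapsto w(f)$ from $[H_m]_n$ to $R$ vanishes on $[I_m+e_1H_m]_n$.
\end{prop}

\begin{proof}
Let $b\in\N^{m-1}$ be the gap vector of a $(k-1)$-subset $U$. Adding to $U$ a vertex of its $i$th gap replaces $b_i$ by two non-negative integers of sum $b_i-1$. Hence the left side of \eqref{eq:even} is $w(\delta x^b)$, where
$$
\delta f=\sum_{i=1}^{m-1}(-1)^{i-1}\frac{f^{[i+1]}-f^{[i]}}{x_i-x_{i+1}}.
$$
The coefficient of $f^{[i]}$ in this sum is
$$
(-1)^i\left(\frac1{x_{i-1}-x_i}+\frac1{x_i-x_{i+1}}\right)=(-1)^i\,\frac{\Pi_{m-1}^{[i]}}{\Pi_m},
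$$
where the first fraction is omitted for $i=1$ and the second for $i=m$. Therefore $\Pi_m\delta f=-\sigma_0(\Pi_{m-1}f)$. So \eqref{LR} and \eqref{eq:even} together express vanishing on $\sigma_0(H_{m-1})+e_1H_m$ in degree $n$.

It remains to see that this module contains $I_m$. Let $F\in H_{m-1}$ and $G=(-x_1-\cdots-x_{m-1})^rF$. Then $x_i^rF^{[i]}\equiv G^{[i]}$ modulo $e_1$, for all $i$. Since $e_1$ and $\Pi_m$ are coprime, $\sigma_rF-\sigma_0G$ lies in $e_1P_m\cap H_m=e_1H_m$.
\end{proof}

\section{The cokernel of the insertion operators}\label{sec:3}

The aim of this section is the following

\begin{thm}\label{thm:alg}
For all $m\ge0$, the $\Lambda_m$-linear map
$$
\Phi_m:H_m\longrightarrow\bigoplus_{c\in\mathcal{C}_m}\Lambda_c,\qquad \Phi_m(\Pi_mf)=\left(\J_c(g_cf)\right)_{c\in\mathcal{C}_m},
$$
is surjective and its kernel is $I_m$.
\end{thm}

\subsection{The case of one block}

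For $0\le s\le j-2$, we define a rational function $K_{j,s}$ and a map $\pi_{j,s}:H_j\to\Lambda_j$ by
$$
K_{j,s}(y_1,\ldots,y_j)=\frac{y_2\cdots y_{s+1}}{\Pi_j(y_1,\ldots,y_j)}\quad\text{and}\quad\pi_{j,s}(F)=\J(K_{j,s}F).
$$
The numerator is $1$ for $s=0$, and we also set $K_{1,0}=1$. For $s=0$, the partial fraction identities used below are well known, notably in the study of gluon amplitudes \cite{KK}.

\begin{lem}\label{lem:K}
Let $0\le s\le j-2$.
\begin{enumerate}[i)]
\item
The map $\pi_{j,s}$ vanishes on $I_j$.
\item
The sum of $K_{j,s}$ over all permutations of $y_2,\ldots,y_j$ is $y_1^s/\prod_{l=2}^{j}(y_1-y_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=(z_1,\ldots,z_{j-1})$ and, for $0\le i\le j-1$, let
$$
K^{(i)}=K_{j,s}(z_1,\ldots,z_i,u,z_{i+1},\ldots,z_{j-1}).
$$
Put $\gamma_i=1/(z_i-u)$ for $1\le i\le j-1$, and $\gamma_0=\gamma_j=0$. The inverse of the denominator of $K^{(i)}$ is $(\gamma_i-\gamma_{i+1})/\Pi_{j-1}(z)$. For $s=0$, telescoping gives
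\begin{equation}\label{eq:K0}
\sum_{i=1}^{j-1}K^{(i)}=\frac{1}{z_1-u}K_{j-1,0}(z)=-K^{(0)}.
\end{equation}
For $s\ge1$, the numerator of $K^{(i)}$ is $z_2\cdots z_s$ multiplied by $z_1$ if $i=0$, by $u$ if $1\le i\le s$, and by $z_{s+1}$ if $i>s$. Since $u(\gamma_1-\gamma_{s+1})+z_{s+1}\gamma_{s+1}=u\gamma_1+1=z_1\gamma_1$, we obtain
\begin{equation}\label{eq:Ks}
\sum_{i=1}^{j-1}K^{(i)}=\frac{z_1}{z_1-u}K_{j-1,s-1}(z)=-K^{(0)}.
\end{equation}
Assertion ii) follows by induction on $j$ from the first equalities of \eqref{eq:K0} and \eqref{eq:Ks}, with $z_1=y_1$ and $u=y_j$.

For i), let $F\in H_{j-1}$. In the $i$th term of $K_{j,s}\,\sigma_rF$, replace $(y_1,\ldots,y_i)$ by $(y_2,\ldots,y_i,y_1)$. This permutation has sign $(-1)^{i-1}$, so
$$
\Alt(K_{j,s}\,\sigma_rF)=\Alt\Big(y_1^rF(y_2,\ldots,y_j)\sum_{i=1}^{j}K_{j,s}(y_2,\ldots,y_i,y_1,y_{i+1},\ldots,y_j)\Big).
$$
The inner sum is zero by \eqref{eq:K0} or \eqref{eq:Ks}, with $u=y_1$.
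\end{proof}

\subsection{Removing the last block}

For $2\le j\le m$, we have $H_m\subset H_{m-j}\otimes H_j$. Applying $\pi_{j,s}$ to the last $j$ variables thus defines a map $\rho_{j,s}:H_m\to H_{m-j}\otimes\Lambda_j$. We gather these maps into
$$
\rho:H_m\longrightarrow\bigoplus_{j=2}^{m}\ \bigoplus_{s=0}^{j-2}H_{m-j}\otimes\Lambda_j.
$$

\begin{lem}\label{lem:rho}
For all $m\ge0$, the map $\rho$ is surjective and its kernel is $V_m\Lambda_m$.
\end{lem}

\begin{proof}
This is trivial for $m\le1$, so let $m\ge2$. Let $H^{(j)}$ be the set of elements of $H_m$ that are antisymmetric in the last $j$ variables. Then
$$
H_m=H^{(1)}\supset H^{(2)}\supset\cdots\supset H^{(m)}=V_m\Lambda_m.
$$
We claim that, for $2\le j\le m$, the map $\rho_j=(\rho_{j,s})_{0\le s\le j-2}$ sends $H^{(j-1)}$ onto $(H_{m-j}\otimes\Lambda_j)^{j-1}$ with kernel $H^{(j)}$. The claim gives the kernel of $\rho$. It also gives surjectivity: the values of $\rho_2,\ldots,\rho_m$ can be prescribed in this order, since adding an element of $H^{(j-1)}$ does not change $\rho_2,\ldots,\rho_{j-1}$.

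Denote the last $j$ variables by $y_1,\ldots,y_j$ and let $B=P_{m-j}\otimes\Lambda_j$, so that $H_{m-j}\otimes\Lambda_j=\Pi_{m-j}B$. Put $\eta=x_{m-j}-y_1$ if $j<m$ and $\eta=1$ if $j=m$. An element of $H^{(j-1)}$ is antisymmetric in $y_2,\ldots,y_j$ and divisible by $y_1-y_2$, hence divisible by $V_j(y)$. So $H^{(j-1)}$ consists of the polynomials
$$
F=\Pi_{m-j}\,\eta\,V_j(y)\,\chi,
$$
with $\chi$ symmetric in $y_2,\ldots,y_j$. By (F1), these $\chi$ form a free $B$-module with basis $1,y_1,\ldots,y_1^{j-1}$. Let $\tau(\chi)$ be the sum of the images of $\chi/\prod_{l\ge2}(y_1-y_l)$ under the $j$ exchanges $y_1\leftrightarrow y_i$, $1\le i\le j$. The map $\tau$ is $B$-linear, and $\tau(y_1^r)=h_{r-j+1}(y)$ by (F3). From Lemma~\ref{lem:K}~ii), we get
\begin{equation}\label{eq:tau}
\rho_{j,s}(F)=\Pi_{m-j}\sum_{\pi\in S_j}\pi(K_{j,s}\,\eta\,\chi)=\Pi_{m-j}\,\tau(y_1^s\,\eta\,\chi).
\end{equation}

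We now choose a suitable $B$-basis $\chi_0,\ldots,\chi_{j-2},\chi_*$. If $j=m$, take $\chi_r=y_1^{r+1}$ and $\chi_*=1$. If $j<m$, take $\chi_r=-y_1^r$ and
$$
\chi_*=\prod_{l=2}^{j}(x_{m-j}-y_l)=\frac{Q(x_{m-j})-Q(y_1)}{x_{m-j}-y_1},\quad\text{where } Q(X)=\prod_{l=1}^{j}(X-y_l).
$$
This is a basis, because the second expression writes $\chi_*$ as a monic polynomial of degree $j-1$ in $y_1$ over $B$.

In both cases, $\eta\chi_*\in B$, so $\tau(y_1^s\eta\chi_*)=0$ for $s\le j-2$. Moreover, $\tau(y_1^s\eta\chi_r)$ is $0$ for $r+s<j-2$ and $1$ for $r+s=j-2$. The matrix $\left(\tau(y_1^s\eta\chi_r)\right)_{0\le r,s\le j-2}$ is therefore invertible over $B$. By \eqref{eq:tau}, the restriction of $\rho_j$ to $H^{(j-1)}$ is surjective with kernel $\Pi_{m-j}\,\eta\chi_*V_j(y)B$. This kernel is $H^{(j)}$. Indeed, for $j<m$, a polynomial that is antisymmetric in $y_1,\ldots,y_j$ and divisible by $\eta$ is divisible by $Q(x_{m-j})=\eta\chi_*$; for $j=m$, there is nothing to check.
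\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use induction on $m$. The map $\Phi_0$ is the identity of $\Z$, and $I_1=H_1$. Let $m\ge2$. By the definition of $g_c$, the component of index $c$ of $\Phi_m$ is the restriction to $H_m$ of $\pi_{j_1,s_1}\otimes\cdots\otimes\pi_{j_r,s_r}$. Sorting the marked compositions by their last pair, we find
$$
\Phi_m=\Big(\bigoplus_{j,s}\Phi_{m-j}\otimes id\Big)\circ\rho.
$$
Each $\Lambda_j$ is a free $\Z$-module. By the induction hypothesis and Lemma~\ref{lem:rho}, the map $\Phi_m$ is thus surjective with kernel $\rho^{-1}(I')$, where $I'=\bigoplus_{j,s}I_{m-j}\otimes\Lambda_j$.

Let $F\in H_{m-1}$ and $2\le j<m$. Separating the first $m-j$ terms of $\sigma_rF$ from the others gives
$$
\sigma_rF=(\sigma_r\otimes id)F+(-1)^{m-j}(id\otimes\sigma_r)F,
$$
where $F$ is seen in $H_{m-1-j}\otimes H_j$ and in $H_{m-j}\otimes H_{j-1}$, respectively. Lemma~\ref{lem:K}~i) then yields
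$$
\rho_{j,s}(\sigma_rF)=(\sigma_r\otimes id)\,\rho_{j,s}(F)\quad\text{for } j<m,\qquad \rho_{m,s}(\sigma_rF)=0.
$$
As $\rho$ is surjective on $H_{m-1}$, it follows that $\rho(I_m)=I'$. Finally, expanding the determinant $\Alt(x^a)=\det(x_i^{a_l})$ along its first column shows that it equals $\sigma_{a_1}\Alt(x_1^{a_2}\cdots x_{m-1}^{a_m})$. By (F2), we get $\ker\rho=V_m\Lambda_m\subset I_m$. Hence $\rho^{-1}(I')=I_m$.
\end{proof}

\section{Even and parity-regular Steinhaus hypergraphs}\label{sec:4}

Throughout this section, $n\ge k\ge2$ and $m=k+1$.

\subsection{Characterization of \texorpdfstring{$\ESH_k(n)$}{ESH}}

We can now state the main result of this paper.

\begin{thm}\label{thm:main}
For every abelian group $R$, the map
$$
\bigoplus_{c\in\mathcal{C}_{k+1}}\AS_c(n-k+1+\deg g_c)\longrightarrow\ESH_k(n),\qquad (T_c)_c\longmapsto\sum_{c}g_c\cdot T_c,
$$
is well defined and is an isomorphism.
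\end{thm}

\begin{proof}
Since $\Phi_m$ commutes with multiplication by $e_1$, Theorem~\ref{thm:alg} gives an isomorphism
$$
[H_m/(I_m+e_1H_m)]_n\longrightarrow\bigoplus_c\,[\overline{\Lambda}_c]_{n-k+\deg g_c-\nu_c}.
$$
By Proposition~\ref{prop:even}, the elements of $\ESH_k(n)$ are thus the maps $f\mapsto\sum_c\lambda_c(\J_c(g_cf))$, where the $\lambda_c$ are arbitrary, and uniquely determined, homomorphisms from these summands to $R$. We conclude by Proposition~\ref{prop:alt}, with $T_c=\lambda_c\circ\J_c$.
\end{proof}

For instance, the even Steinhaus $2$-graphs are given, in terms of gap vectors, by
\begin{equation}\label{eq:k2}
w(a,b,c)=T_0(a,b,c)+T_1(a,b+1,c),
\end{equation}
with $T_0\in\AS_3(n-1)$ and $T_1\in\AS_3(n)$. The even Steinhaus $3$-graphs are given by
\begin{align*}
w(a,b,c,d)={}&T_0(a,b,c,d)+T_1(a,b+1,c,d)+T_2(a,b+1,c+1,d)\\
&+T_3(a,b+1,c,d)-T_3(a,b,c+1,d),
\end{align*}
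where the Steinhaus tetrahedra $T_0,T_1,T_2$ are alternating and $T_3$ is alternating in the blocks $\{1,2\}$ and $\{3,4\}$.

\subsection{Basis and rank of \texorpdfstring{$\ESH_k(n)$}{ESH}}

The ring $\overline{\Lambda}_c$ is a polynomial ring over $\Z$. Its generators are the elementary symmetric polynomials of the blocks, except the linear one of the first block. For a monomial $\mu$ in these generators, of degree $n-k+\deg g_c-\nu_c$ in the $x_i$, let $w_{c,\mu}(a)$ be the coefficient of $\mu$ in the class of $\J_c(g_cx^a)$. These integers are read from the determinants of (F2). The previous proof gives the following

\begin{cor}\label{cor:basis}
Every element of $\ESH_k(n)$ is uniquely a linear combination of the weightings $w_{c,\mu}$ with coefficients in $R$. In particular, they form a basis over $\Z$ and over every $\Z/M\Z$.
\end{cor}

Let $r_k(n)$ be the number of these weightings. Write $(t)_j=(1-t)\cdots(1-t^j)$ and $[j]!=(t)_j/(1-t)^j$, and let
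$$
D_m(t)=[m]!\sum_{j=0}^{m}\frac{(-1)^j}{[j]!}=\sum_{i\ge0}D_{m,i}\,t^i.
$$
Then $D_m=D_m(1)$ is the number of derangements of $m$ objects.

\begin{thm}\label{thm:rank}
For every abelian group $R$, we have
$$
\ESH_k(n)\cong\bigoplus_{i}\AS_{k+1}\Big(n+\tbinom k2-i\Big)^{D_{k+1,i}}\cong R^{\,r_k(n)}.
$$
Moreover,
$$
\sum_{n\ge k}r_k(n)t^n=\frac{t^{k+1}D_{k+1}(t)}{(1-t^2)\cdots(1-t^{k+1})}\quad\text{and}\quad\lim_{n\to\infty}\frac{r_k(n)}{\binom{n-1}{k-1}}=\frac{D_{k+1}}{(k+1)!}.
$$
\end{thm}

\begin{proof}
To a sequence $(M_j)$ of graded free $\Z$-modules, attach the series $\sum_{j,d}\mathrm{rank}\,[M_j]_d\,t^d\xi^j$. Let $H$, $A$ and $C$ be the series of $(H_j)$, $(V_j\Lambda_j)$ and $(H_j/I_j)$. Let $W$ be the series of $(\bigoplus_{s=0}^{j-2}\Lambda_j)_{j\ge2}$, where the degrees are shifted so that each $\pi_{j,s}$ preserves them. Lemma~\ref{lem:rho} gives $H=A+HW$ and Theorem~\ref{thm:alg} gives $C=1/(1-W)$. Thus $C=H/A$. Now
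$$
H=1+\sum_{j\ge1}\frac{t^{j-1}\xi^j}{(1-t)^j}=\frac{1+\xi}{1-\frac{t\xi}{1-t}},
$$
and, by two identities of Euler,
$$
A=\sum_{j\ge0}\frac{t^{\binom j2}\xi^j}{(t)_j}=\prod_{i\ge0}(1+t^i\xi),\qquad\frac{1+\xi}{A}=\sum_{j\ge0}\frac{(-t\xi)^j}{(t)_j}.
$$
The coefficient of $\xi^m$ in $C$ is therefore
$$
t^m\sum_{j=0}^{m}\frac{(-1)^j}{(t)_j(1-t)^{m-j}}=\frac{t^mD_m(t)}{(t)_m}.
$$
By Theorem~\ref{thm:alg} and (F1), the module $H_m/I_m$ has a homogeneous basis over $\Lambda_m$. The Hilbert series of $\Lambda_m$ is $1/(t)_m$, so exactly $D_{m,i}$ basis elements have degree $m+i$. Hence
$$
[H_m/(I_m+e_1H_m)]_n\cong\bigoplus_i\big[\Z[e_2,\ldots,e_m]\big]_{n-m-i}^{\,D_{m,i}}.
$$
This gives the generating function and, with Propositions~\ref{prop:alt} and \ref{prop:even}, the isomorphisms. At $t=1$, the generating function is equivalent to $\frac{D_m}{m!}(1-t)^{-k}$. Its other poles are roots of unity and have order at most $\lfloor m/2\rfloor<k$. The limit follows.
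\end{proof}

For instance, $D_3(t)=t+t^2$ gives back $r_2(n)=\left\lfloor\frac{n-1}{3}\right\rfloor$, while $D_4(t)=1+t+2t^2+2t^3+2t^4+t^5$. Some values are listed in Table~\ref{tab}.

\begin{table}[htbp]
$$
\begin{array}{|c|ccccccccc|}
\hline
n&4&5&6&7&8&9&10&11&12\\
\hline
r_2(n)&1&1&1&2&2&2&3&3&3\\
r_3(n)&1&1&3&4&7&8&12&14&19\\
r_4(n)&0&0&2&4&8&14&22&33&47\\
\hline
\end{array}
$$
\caption{The rank of $\ESH_k(n)$}\label{tab}
\end{table}

\subsection{Parity-regular hypergraphs}

A binary $k$-graph is {\em odd} if every $(k-1)$-subset lies in an odd number of edges, and {\em parity-regular} if it is even or odd. Let $O_{k,n}$ be the complete $k$-graph of order $n$ when $k$ is odd, and the $k$-graph formed by all the $k$-subsets containing $n$ when $k$ is even.

\begin{thm}
A basis of the space of parity-regular binary Steinhaus $k$-graphs of order $n$ is formed by the $w_{c,\mu}$, together with $O_{k,n}$ if $n\equiv k\pmod2$. Its dimension is $r_k(n)+1$ if $n\equiv k\pmod 2$ and $r_k(n)$ otherwise.
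\end{thm}

\begin{proof}
A $(k-2)$-subset $X$ lies in $n-k+2$ subsets of size $k-1$, and every edge containing $X$ contains exactly two of them. So an odd $k$-graph can only exist if $n\equiv k\pmod2$. Suppose that this holds. In $O_{k,n}$, a $(k-1)$-subset lies in $1$ or $n-k+1$ edges, so $O_{k,n}$ is odd. The sum in \eqref{LR} contains $k+1$ ones when $k$ is odd, and $0$ or $k$ ones when $k$ is even, so $O_{k,n}$ is a Steinhaus $k$-graph. The odd Steinhaus $k$-graphs thus form the coset $O_{k,n}+\ESH_k(n)$.
\end{proof}

\section{Regular Steinhaus graphs over an abelian group}\label{sec:5}

The signs in \eqref{eq:even} cannot be dropped in general. Without them, the solutions for $k=3$ and $n=4$ form the group $\{d\in R\mid 2d=0\}$. For graphs, however, the unsigned problem also has a uniform answer. The {\em degree} of a vertex $v$ of a Steinhaus $2$-graph is the element $d_v=\sum_{u\ne v}w(\{u,v\})$ of $R$, and $w$ is {\em regular over $R$} if all the $d_v$ are equal. Regularity over $\F$ is parity-regularity.

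We write $x,y,z$ for $x_1,x_2,x_3$ and work in $\overline{P}=P_3/(e_1)=\Z[x,z]$. The image of $\Lambda_3$ in this ring is $\overline{\Lambda}=\Z[p,q]$, where
$$
p=e_2=-(x^2+xz+z^2)\quad\text{and}\quad q=e_3=-xz(x+z).
$$

\begin{thm}\label{thm:graphs}
Let $R$ be an abelian group and $n\ge2$.
\begin{enumerate}[i)]
\item
A Steinhaus $2$-graph of order $n$ has all its degrees zero if and only if it equals $T_0+(x-z)\cdot T_1$ with $T_0\in\AS_3(n-1)$ and $T_1\in\AS_3(n)$. These triangles are unique, and such graphs form a group isomorphic to $R^{\lfloor(n-1)/3\rfloor}$.
\item
A sequence $(d_1,\ldots,d_n)\in R^n$ is the degree sequence of a Steinhaus $2$-graph if and only if the homomorphism $x^{v-1}z^{n-v}\mapsto d_v$ vanishes on all the polynomials $p^aq^b$ and $(x-z)p^aq^b$ of degree $n-1$.
\item
For $n\ge3$, let $\kappa_n=6,1,18,3,2,9$ according as $n\equiv0,1,2,3,4,5\pmod6$. There is a Steinhaus $2$-graph of order $n$ that is regular over $R$ of degree $d$ if and only if $\kappa_nd=0$. The regular ones form a group isomorphic to
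$$
R^{\lfloor(n-1)/3\rfloor}\oplus\{d\in R\mid\kappa_nd=0\}.
$$
\end{enumerate}
\end{thm}

For $R=\F$, necessary conditions on degree sequences were given in \cite{Ch09}.

\begin{proof}
We have $d_v=w(\delta^+(x^{v-1}z^{n-v}))$, where
$$
\delta^+f=\frac{f(x,y,z)-f(y,x,z)}{x-y}-\frac{f(x,y,z)-f(x,z,y)}{y-z}.
$$
This operator is $\Lambda_3$-linear, so it acts on $\overline{P}$. Let $\Psi(f)=(\J(f),\J((x-z)f))\in\overline{\Lambda}^2$. By (F1) and since $x-z=2x+y$, the first line of the following table is a $\overline{\Lambda}$-basis of $\overline{P}$.
$$
\begin{array}{|c|cccccc|}
\hline
f&1&x-z&x&x^2&xy&x^2y\\
\hline
\delta^+f&0&0&1&x+y&-x&xy-x^2\\
\Psi(f)&(0,0)&(0,0)&(0,0)&(0,1)&(0,1)&(1,0)\\
\hline
\end{array}
$$
So $\ker\delta^+$ has the basis $1,x-z$, and $\mathrm{im}\,\delta^+$ has the basis $1,x,y,xy-x^2$. Both are direct summands of $\overline{P}$. Moreover, $\Psi$ is surjective with kernel $\mathrm{im}\,\delta^+$.

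The graphs with zero degrees are therefore the maps $\lambda\circ\Psi$, with $\lambda$ a homomorphism from $[\overline{\Lambda}]_{n-5}\oplus[\overline{\Lambda}]_{n-4}$ to $R$. The rank of this module is the coefficient of $t^n$ in $\frac{t^4+t^5}{(1-t^2)(1-t^3)}$, namely $\left\lfloor\frac{n-1}3\right\rfloor$. With Proposition~\ref{prop:alt}, this proves i).

Since $\mathrm{im}\,\delta^+$ is a direct summand, a homomorphism $[\overline{P}]_{n-1}\to R$ has the form $w\circ\delta^+$ if and only if it vanishes on $\ker\delta^+$, and $w$ can be chosen to depend additively on it. This proves ii), and the splitting in iii).

A constant sequence $d$ corresponds to the homomorphism $f\mapsto f|_{x=z=1}\,d$. By ii), it is a degree sequence if and only if $3^a2^bd=0$ whenever $2a+3b=n-1$. For $n\ge3$, this equation has solutions in $\N^2$. The least value of $a$ is the residue of $1-n$ modulo $3$, and the least value of $b$ is the residue of $n-1$ modulo $2$. So the greatest common divisor of the numbers $3^a2^b$ is $\kappa_n$.
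\end{proof}

For instance, over $\Z/9\Z$, the first row $(4,4,7,4)$ generates a Steinhaus graph of order $5$ whose degrees are all equal to $1$.

The two triangles $T_0$ and $T_1$ can be merged into one of double size. Let $\varphi$ be the ring endomorphism of $\overline{\Lambda}$ given by $p\mapsto p^2$ and $q\mapsto q^2$, and let
$$
\Theta(f)=pq\,\varphi(\J(f))+q\,\varphi(\J((x-z)f)).
$$

\begin{cor}\label{cor:double}
For every abelian group $R$, the map $T=\lambda\circ\J\mapsto w=\lambda\circ\Theta$ is an isomorphism from $\AS_3(2n-1)$ onto the group of Steinhaus $2$-graphs of order $n$ with zero degrees. For $R=\F$, it is given by $w(a,b,c)=T(2a+1,2b,2c+1)$, which is the isomorphism of \cite{Ch22}.
\end{cor}

\begin{proof}
A monomial $p^aq^b$ of odd degree has $b$ odd. Hence $(f,g)\mapsto pq\,\varphi(f)+q\,\varphi(g)$ is an isomorphism from $[\overline{\Lambda}]_{n-5}\oplus[\overline{\Lambda}]_{n-4}$ onto $[\overline{\Lambda}]_{2n-5}$. The first assertion follows from the previous proof and Proposition~\ref{prop:alt}. Modulo $2$, we have $V_3=q$, so $\J(f^2)=q\,\J(f)^2$. Also $x-z=y$, $xz=p+y^2$, and $\varphi$ is the squaring map. Thus $\Theta(f)=\J(xzf^2)$, that is, $w(f)=T(xzf^2)$.
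\end{proof}

\section{Regular Steinhaus graphs with a periodic first row}\label{sec:6}

In this section, graphs are binary and degrees are counted in $\Z$. For a binary sequence $S=(s_0,\ldots,s_{n-2})$, let $\mathrm{G}(S)$ be the Steinhaus graph of order $n$ with $a_{1,b+2}=s_b$. A positive integer $L$ is a {\em period} of $S$ if $s_{b+L}=s_b$ whenever both terms exist.

\begin{thm}\label{thm:per}
Suppose that $S$ has a period $L$ with $L(L+1)<n$. If $\mathrm{G}(S)$ is regular of even degree, then $S=(00\cdots0)$ or $S=(110110\cdots110)$.
\end{thm}

Let $\mathcal{R}=\F[t]/(t^L-1)$, let $\ct:\mathcal{R}\to\F$ be the coefficient of $t^0$, and let $g\mapsto g^*$ be the automorphism of $\mathcal{R}$ that sends $t$ to $t^{-1}$. Put $f=\sum_{b=0}^{L-1}s_bt^{-b}$, so that $s_b=\ct(t^bf)$ for all $b$. We read the weights of the rows modulo $4$ from the product $ff^*$, as is classical for cyclic codes \cite{SM}. Theorem~\ref{thm:main} enters through the following

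\begin{lem}\label{lem:per}
Suppose that $\mathrm{G}(S)$ is even, that $S\ne0$, and that the least period $L$ of $S$ satisfies $2L<n$. Then $(1+t)^Lf=f$. Moreover, if $(1+t+t^2)ff^*=0$, then $(1+t+t^2)f=0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:per}]
We call {\em forms} the nonzero homogeneous elements of $\F[x,y,z]/(e_1)$. The graph is the linear map $w(h)=\ct(h(1+t,t,1)f)$ in degree $n-2$. We say that a form $h$ annihilates $w$ if $h\cdot w=0$. For $\deg h\le L$, this is equivalent to $h(1+t,t,1)f=0$, because $n-1-\deg h\ge L$.

Two coprime forms of degrees $a$ and $b$ generate all the forms of degree at least $a+b-1$. Since $2L<n$, it follows that if two forms of degree at most $L$ annihilate $w$, then so does their greatest common divisor. The form $y^L+z^L$ annihilates $w$. So $w$ has an annihilating form $\mu_y$ that divides all those of degree at most $L$.

By \eqref{eq:k2}, we have $w=T_0+y\cdot T_1$, where $T_0$ and $T_1$ are invariant under all permutations of $x,y,z$. Put $w_\theta=T_0+\theta\cdot T_1$ for $\theta\in\{x,y,z\}$. These three maps are permuted along with the variables, and so are the corresponding forms $\mu_x,\mu_y,\mu_z$. In particular, $x^L+y^L$ annihilates $w$, which means that $(1+t)^Lf=f$.

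The three forms $\mu_\theta$ divide the symmetric form $\gcd(x^L+y^L,y^L+z^L)$. This form is coprime to $xyz$, and its degree is less than $L$ because $x$ divides $y^L+z^L$. Now
$$
x\cdot w_x+y\cdot w_y+z\cdot w_z=e_1\cdot T_0+e_1^2\cdot T_1=0.
$$
So $y\lcm(\mu_x,\mu_z)$ annihilates $w$, and therefore
\begin{equation}\label{eq:lcm}
\mu_y\mid\lcm(\mu_x,\mu_z).
\end{equation}

Let $E$ be the largest power of $2$ dividing $L$. Each irreducible factor of $y^L+z^L$ has multiplicity $E$. Some irreducible factor $\omega$ of $\mu_y$ has multiplicity greater than $E/2$ in $\mu_y$. For $E=1$, this holds because $w\ne0$; for $E\ge2$, it holds because $L/2$ is not a period. By \eqref{eq:lcm}, the multiplicity of $\omega$ in $\mu_x$ or in $\mu_z$ also exceeds $E/2$. The exchange $x\leftrightarrow z$ fixes $\mu_y$. Applying it to $\omega$ if necessary, we may assume that $\omega$ has multiplicity greater than $E/2$ in both $\mu_y$ and $\mu_z$.

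Substitute $(1+t,t,1)$ for $(x,y,z)$. Then $\mu_y$ generates the annihilator of $f$ in $\mathcal{R}$, and its reciprocal polynomial $\mu_z$ generates that of $f^*$. So, in the quotient $\F[t]/(\omega^E)$ of $\mathcal{R}$, both $f$ and $f^*$ have $\omega$-adic valuation less than $E/2$.

Suppose that $(1+t+t^2)ff^*=0$. If $E\ge2$, this product has valuation at most $1+2(E/2-1)<E$, a contradiction. Hence $E=1$ and $\omega$ becomes $1+t+t^2$; that is, $\omega=p$. The form $\mu_y$ is then squarefree, and the argument applies to each of its irreducible factors. Since $p$ is symmetric, we conclude that $\mu_y=p$, so $(1+t+t^2)f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
We may assume that $S\ne0$ and that $L$ is its least period. Let $f_i=(1+t)^if$ and let $\alpha_i$ be the number of nonzero coefficients of $f_i$. The entries of row $i+1$ to the right of the diagonal are $\ct(t^bf_i)$, for $0\le b\le n-2-i$. By Lemma~\ref{lem:per}, we have $f_{i+L}=f_i$. So every $f_i$ is a multiple of $1+t$, and every $\alpha_i$ is even.

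Let $r=\lfloor(n-1)/L\rfloor-1\ge L$. For $0\le i<L$, the first $rL$ of the above entries contribute $r\alpha_i$ to the degree $d$ of the vertex $i+1$. Hence
$$
0\le d-r\alpha_i\le n-1-rL<2L\le 2r.
$$
Two of the even integers $\alpha_i$ thus differ by less than $2$, so they are all equal.

Let $\beta_i$ be the number of residues $b$ modulo $L$ such that $t^b$ and $t^{b+1}$ both occur in $f_i$. Since $\alpha_{i+1}=2\alpha_i-2\beta_i$, the $\beta_i$ are all equal too. With $u=t+t^{-1}$, we have $f_if_i^*=u^iff^*$, and so
$$
\alpha_i\equiv\ct(u^iff^*)\quad\text{and}\quad\beta_i\equiv\ct(tu^iff^*)\pmod2.
$$
It follows that $\ct(g\,(u+1)ff^*)=0$ for all $g\in\F[u]+t\,\F[u]$. This set is the whole of $\mathcal{R}$, since $t^2=ut+1$. Thus $(1+t+t^2)ff^*=t(u+1)ff^*=0$, and Lemma~\ref{lem:per} gives $s_b+s_{b+1}+s_{b+2}=0$ for all $b$.

By \eqref{eq:k2}, the last term of $S$ is $T_0(0,n-2,0)+T_1(0,n-1,0)=0$. So $S$ consists of $j$ copies of $110$, preceded by nothing, by $10$, or by $0$. With the prefix $10$, the first vertex has odd degree. With the prefix $0$, we have $j\ge1$, and the first and third vertices have degrees $2j$ and $2j+2$. Therefore $S=(110110\cdots110)$.
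\end{proof}

\end{document}
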